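\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\IC}{\mathrm{IC}}
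\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\siso}{\mathrm{SS}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pH}{{}^p\mathrm{H}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\oo}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tV}{\widetilde{\mathbf{V}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\grt}{\mathbin{\tilde{\times}_{\mathrm{gr}}}}

\title{The generalized Jantzen filtration and\\ hard Lefschetz for one projective map}
\author{Claude}
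\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droschl has shown that the Jantzen filtration on a product of two irreducible representations of $p$-adic general linear groups has semi-simple layers, with multiplicities computed by hyperbolic restriction. We give a simpler proof. It applies the relative hard Lefschetz theorem to one explicit projective map of complex varieties, and it recognizes the intertwining operator by its degree. No Fourier transform, reduction to positive characteristic, inversion of Euler classes or rank-one computation is needed. The same map gives Droschl's bounds on the order of the pole without the use of Hodge filtrations.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a non-archimedean local field $\FF$ with residue field of size $q$, and write $\nu=\lvert\det\rvert$. The irreducible smooth representations of $\GL_n(\FF)$ were classified in \cite{Zel}, and perverse sheaves compute the composition factors of the representations induced from them \cite{CG}. Submodules are harder to reach. One source of them is the order of vanishing of an intertwining operator in a family. For standard modules this leads to the filtration of Rogawski \cite{Rog}, whose description by intersection cohomology is established in \cite{Suz}, \cite{FH} and \cite{Ciu}. Droschl \cite{Dro} obtained such a description for the product of any two irreducible representations. Our purpose is to simplify the proof of his theorem.

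The preliminaries are followed by three sections. Section~\ref{S:lattices} puts a grading on the source and target of the intertwining operator, Section~\ref{S:main} proves the theorem, and Section~\ref{S:poles} applies the construction to poles and singular supports. We first set up the statements.

Fix a cuspidal representation $\rho$. For a $\ZZ$-graded vector space $V$ with dimension vector $\db$, the group $\bG=\prod_i\GL(V_i)$ acts on $\bE=\bigoplus_i\Hom(V_i,V_{i+1})$. Its orbits $\oo$ correspond to multisegments, hence to the irreducible representations $\Z(\oo)$ with cuspidal support $\sum_i\db_i[\rho\nu^i]$. Let $V=V^1\oplus V^2$, with dimension vectors $\db^1,\db^2$. Let $\bE^0\subseteq\bE$ and $\bG^0\subseteq\bG$ consist of the elements preserving both summands, and $\bE^+$ and $\bG^+$ of those preserving $V^1$. With $i_+\colon\bE^+\to\bE$ the inclusion and $p_+\colon\bE^+\to\bE^0$ the projection, hyperbolic restriction is the functor
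\[\Hyp^+=p_{+!}\,i_+^*.\]

Let $\oo_1\times\oo_2$ be a $\bG^0$-orbit in $\bE^0$ and put
\[\pi_j=\Z(\oo_j),\qquad \cS=\IC(\oo_1)\boxtimes\IC(\oo_2),\qquad c=\langle\db^2,\db^1\rangle=\sum_i\db_i^2\db_i^1-\db_i^2\db_{i+1}^1.\]
The standard intertwining operator
\[J(s)\colon\pi_1\nu^s\times\pi_2\to\pi_2\times\pi_1\nu^s\]
is meromorphic in $s$. Let $\Fil_i\subseteq\pi_1\times\pi_2$ consist of the values at $0$ of the holomorphic sections $f_s$ for which $s^{i+c}J(s)f_s$ is regular at $0$, and set
\[\pi_1\times\pi_2[i]=\Fil_i/\Fil_{i-1}.\]
Deforming by $\nu^{\lambda_1s}$ and $\nu^{\lambda_2s}$ with $\lambda_1\ne\lambda_2$ gives the same filtration, after a twist and a rescaling of $s$. If $i$ is the index of the last non-zero layer, then $J(s)$ has a pole of order $\Lambda(\pi_2,\pi_1)=i+c$, and this layer is the image of the leading coefficient $J_{\pi_2,\pi_1}$ of $J(s)$. The same definitions apply to arbitrary irreducible representations, with $c$ summed over the cuspidal lines.

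\begin{introthm}[{\cite[Theorem 2]{Dro}}]\label{T:main}
Let $m_i(\oo)$ be the multiplicity of $\cS[-i]$ in $\Hyp^+\IC(\oo)$. Then for all $i\in\ZZ$
\[\pi_1\times\pi_2[i]\cong\bigoplus_{\oo}\Z(\oo)^{\oplus m_i(\oo)}.\]
For irreducible $\pi_1,\pi_2$ of arbitrary cuspidal support, all layers are semi-simple, and so is the image of $J_{\pi_2,\pi_1}$.
\end{introthm}

Put $\pi_1\grt\pi_2=\sum_i\bigl[\pi_1\times\pi_2[i]\bigr]t^i$ and extend this $\ZZ[t,t^{-1}]$-bilinearly. Identify the $\IC(\oo)$ with the basis dual to the $\Z(\oo)$, and $t$ with the shift $[-1]$. The multiplicities in the theorem then say that $\Hyp^+$ is the transpose of $\grt$, which is the commutative diagram of \cite{Dro}.

\begin{introcor}[{\cite[Theorem 1 and \S4]{Dro}}]\label{C:assoc}
The product $\grt$ is associative, and exchanging its two irreducible factors replaces $t$ by $t^{-1}$. On one cuspidal line, the transpose of the $k$-fold product is hyperbolic restriction to $k$ blocks.
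\end{introcor}

For the last statement, let $\Pi$ be the preprojective algebra of the quiver $\cdots\to i\to i+1\to\cdots$. The closure $\bC_j$ of the conormal bundle of $\oo_j$ is a component of the variety of $\Pi$-module structures on $V^j$. Write $\hom(\bC_1,\bC_2)$ and $\mathrm{ext}^1(\bC_1,\bC_2)$ for the minimal dimensions of $\Hom_\Pi(x_1,x_2)$ and $\Ext^1_\Pi(x_1,x_2)$ with $x_j\in\bC_j$. Following \cite{AL}, let $\bC_2*\bC_1$ be the closure of the set of extensions $0\to x_1\to x\to x_2\to0$ over the pairs for which $\Ext^1$ is minimal.

\begin{introthm}[{\cite[Theorem 4]{Dro}}]\label{T:poles}
We have
\[\hom(\bC_1,\bC_2)-\mathrm{ext}^1(\bC_1,\bC_2)\le\Lambda(\pi_2,\pi_1)\le\hom(\bC_1,\bC_2).\]
If $\mathrm{ext}^1(\bC_1,\bC_2)=0$, the upper bound is attained for both orders of the factors and $J_{\pi_2,\pi_1}$ is bijective. Whenever the upper bound is attained, the singular support $\siso(\IC(\oo))$ contains $\bC_2*\bC_1$ for each constituent $\Z(\oo)$ of the image of $J_{\pi_2,\pi_1}$.
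\end{introthm}

We now compare the two proofs of Theorem~\ref{T:main}. The difficulty is that the torus scaling $V^1$ has both attracting and repelling directions on $\bE$. In \cite[Appendix A]{Dro}, Euler classes are inverted to construct a map between the two hyperbolic restrictions. This map is matched with the quiver Hecke intertwiner, and then with $J(s)$ by a factorization into rank-one operators. A Fourier--Deligne transform in positive characteristic makes all directions attracting, relative hard Lefschetz is applied, and the result is transported back to $\CC$.

We keep the standard passage from representations to sheaves and the relative hard Lefschetz theorem. The other steps are replaced by two observations.
\begin{enumerate}
\item The source and target of $J(s)$ come from the two adjoints of one Jacquet functor. It follows that \emph{any} non-zero map of degree zero between them is a constant multiple of $J(s)$. So no geometric map has to be computed.
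\item Add many attracting directions to $\bE$, remove the repelling locus and divide by the torus. The resulting variety maps projectively to a vector space. Its direct image contains the source of $J(s)$ in low degrees and, by Poincar\'e duality, the target in high degrees. This yields a map of degree zero, and hard Lefschetz gives its elementary divisors.
\end{enumerate}

Several ideas are borrowed. The use of hard Lefschetz for Jantzen filtrations goes back to Grojnowski \cite{Gro} and Soergel \cite{Soe}, and rests on the fundamental example of \cite{BL}. The closest earlier works are \cite{FH}, \cite{Ciu} and \cite{Dro}. As there and in \cite{CG}, semi-simplicity comes from the positive grading of an Ext-algebra. Lemma~\ref{L:unique} is the algebraic construction of intertwining operators from \cite{Wal} and \cite{Dat}, phrased with adjunctions; compare \cite{Che}. Adding directions in order to obtain a proper map is a device from Donaldson--Thomas theory \cite{MR}, \cite{DM}, \cite{Kin}. In Section~\ref{S:poles} the count of extensions is that of \cite{AL} and \cite{Dro}. Vanishing cycles are applied to related questions in \cite{Dro2}, together with a Fourier--Sato transform. No result of \cite{Dro} or \cite{Dro2} is used below.

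\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}
\subsection{Intertwining operators}\label{S:int}
Let $P=MU$ be the standard parabolic subgroup whose Levi factor $M=\GL_{n_1}(\FF)\times\GL_{n_2}(\FF)$ acts on $\pi_1\otimes\pi_2$. Let $\bar P=M\bar U$ be its opposite and $r$ the normalized Jacquet functor for $\bar P$. We regard $\tau=\pi_1\nu^s\otimes\pi_2$ as a representation over $\CC[[s]]$ and identify $\pi_2\times\pi_1\nu^s$ with $\Ind_{\bar P}\tau$. The Laurent expansion of $J(s)$ is an intertwiner
\[J\colon\Ind_P\tau\to(\Ind_{\bar P}\tau)[s^{-1}]\]
such that $(Jf)(1)=\int_{\bar U}f(\bar u)\,d\bar u$ whenever $f$ is supported in the open cell $P\bar P$; see \cite[\S IV.1]{Wal} and \cite[\S7]{Dat}. Regularity depends only on a finite jet, so $\Fil_i$ may be computed with formal sections.

The functor $\Ind_{\bar P}$ is right adjoint to $r$, and the counit $\epsilon$ is evaluation at $1$. The functions supported in $P\bar P$ give a subrepresentation of $r\,\Ind_P\tau$, which the integral above identifies with $\tau$. Bernstein's second adjointness theorem states that the resulting embedding $\eta\colon\tau\to r\,\Ind_P\tau$ is the unit of an adjunction making $\Ind_P$ left adjoint to $r$; see \cite[\S6]{BezK}.

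\begin{lemma}\label{L:unique}
Let $\psi\colon\Ind_P\tau\to(\Ind_{\bar P}\tau)[s^{-1}]$ be a $\CC[[s]]$-linear intertwiner. Then $\psi=\gamma J$, where $\gamma\in\CC((s))$ is the scalar $\epsilon\circ r(\psi)\circ\eta$.
\end{lemma}
\begin{proof}
The composite is a scalar by Schur's lemma, and for $\psi=J$ it is $1$. Subtracting $\gamma J$, we may assume $\gamma=0$. Then $\epsilon\circ r(\psi)$ factors through the cokernel of $\eta$. Let $\varpi$ be a uniformizer. By the geometric lemma \cite[2.12]{BZ}, this cokernel is filtered by pieces indexed by integers $k\ge1$, on which the central element $(\varpi1_{n_1},1_{n_2})$ has eigenvalues in $\CC^\times q^{-(n_1-k)s}$. Its eigenvalue on $\tau$ lies in $\CC^\times q^{-n_1s}$. Hence $\epsilon\circ r(\psi)=0$, and $\psi=0$ by adjunction.
\end{proof}

\subsection{Constructible sheaves}\label{S:sheaves}
Sheaves have complex coefficients, and $\DD$ is Verdier duality. The torus $T=\mathbf G_m\subseteq\bG^0$ scaling $V^1$ acts with weights $0,1,-1$ on the summands of
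\[\bE=\bE^0\oplus\bV_+\oplus\bV_-,\qquad\bV_+=\bigoplus_i\Hom(V^2_i,V^1_{i+1}),\qquad\bV_-=\bigoplus_i\Hom(V^1_i,V^2_{i+1}).\]
Thus $\bE^+=\bE^0\oplus\bV_+$. With $a=\dim\bV_+$ and $u=\dim\bG/\bG^+$ we have $c=u-a$.

Lusztig's convolution $\Conv\colon D^b_{\bG^0}(\bE^0)\to D^b_{\bG}(\bE)$ is the pullback along $p_+$, shifted by $[a+u]$ and followed by the direct image along the proper map $[\bE^+/\bG^+]\to[\bE/\bG]$. Its left and right adjoints are
\[\Res^*=p_{+!}\,i_+^*[-c]=\Hyp^+[-c],\qquad\Res^!=p_{+*}\,i_+^![c].\]
This follows from the usual adjunctions, since $p_+$ is smooth of relative dimension $a$, the variety $\bG/\bG^+$ is smooth and projective of dimension $u$, and forgetting equivariance from $\bG^+$ to $\bG^0$ is fully faithful. Verdier duality exchanges $\Res^*$ and $\Res^!$. All three functors preserve finite sums of shifted intersection complexes; see \cite{Lus}, \cite{Bra} and \cite[Chapter 10]{Ach}.

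Let $\cQ\subseteq D^b_\bG(\bE)$ be the category of such sums, and set
\[\cP=\bigoplus_\oo\IC(\oo),\qquad A=\End_\bG^\bullet(\cP).\]
The graded algebra $A$ is finite over $H^\bullet(B\bG)$, hence noetherian. It vanishes in negative degrees, and $A_0$ is a product of copies of $\CC$. We define $\cQ^0$, $\cP^0$ and $A^0$ in the same way for $(\bE^0,\bG^0)$.

A graded $A$-module is the same as a linear functor $N$ from $\cQ$ to vector spaces, with graded pieces $N_j=N(\cP[j])$. Its dual is $N^\vee(\cF)=N(\DD\cF)^*$, so $N^\vee_j=(N_{-j})^*$. The simple modules concentrated in degree zero are
\[\sigma_\oo(\cF)=\Hom(\IC(\oo),\pH^0\cF).\]
Precomposition with $\Conv$, $\Res^!$ or $\Res^*$ is a tensor product with a bimodule that is finitely generated and projective on the right. It is therefore defined on ungraded modules too, and it commutes with completion. Precomposition reverses adjunctions, so
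\begin{equation}\label{E:adj}
(-\circ\Res^!)\ \dashv\ (-\circ\Conv)\ \dashv\ (-\circ\Res^*),
\end{equation}
with units and counits of degree zero.

\subsection{Hecke algebras}\label{S:Hecke}
We use the following three standard theorems. Put $n=\dim V$.
\begin{enumerate}
\item[(a)] The Bernstein block of the $n$-fold product $\rho\times\dots\times\rho$ is equivalent to the category of modules over the affine Hecke algebra $H_n(q_\rho)$, where $q_\rho$ is a power of $q$. Standard Jacquet functors correspond to restriction to parabolic subalgebras. Twisting by $\nu^s$ multiplies the Bernstein generators $X_j$ by $q_\rho^s$ and fixes the finite Hecke algebra \cite{BK98}, \cite{BK99}.
\item[(b)] The completion of $H_n(q_\rho)$ at the central character given by $\db$ is isomorphic to the completed quiver Hecke algebra $R(\db)$, compatibly with parabolic subalgebras. For a word $\bi=(i_1,\dots,i_n)$, the element $X_je(\bi)$ corresponds to $q_\rho^{i_j}\exp(x_j)e(\bi)$. See \cite{BrK}, and \cite[Theorem 3.10]{Web} for this form.
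\item[(c)] Let $\cL_\bi\in\cQ$ be the direct image of the constant perverse sheaf on the variety of points of $\bE$ with a composition series of type $\bi$, read from the top. Then $R(\db)\cong\End^\bullet_\bG(\bigoplus_\bi\cL_\bi)$. The $x_j$ are the Chern classes of the successive quotients, and concatenation corresponds to convolution \cite[Theorem 3.6]{VV}, \cite[Theorem 5.7]{Rou}. Every $\IC(\oo)$ occurs in some $\cL_\bi$ \cite{Lus}, so $R(\db)$ is Morita equivalent to $A$.
\end{enumerate}
Together they identify the finite-length representations whose constituents are among the $\Z(\oo)$ with the finite-dimensional ungraded $A$-modules on which $H^{>0}(B\bG)$ acts nilpotently. The same holds for $M$ and $A^0$. Reduction modulo powers of $s$ extends these equivalences to families over $\CC[[s]]$. The group $\bar P$ is conjugate to the standard parabolic subgroup with blocks $(n_2,n_1)$, so $r$ selects flags with $V^1$ at the bottom. Hence
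\begin{equation}\label{E:Jac}
\text{the $(\db^1,\db^2)$-component of $r$ corresponds to }-\circ\Conv.
\end{equation}

As is well known, $\Z(\oo)$ corresponds to $\sigma_\oo$. Here is a check of this in our conventions. Order the segments $\Delta_1,\dots,\Delta_k$ of $\oo$ so that none precedes a later one, and let $\bi$ be the concatenation of their increasing words. Since $\Z(\oo)$ embeds in $\Z(\Delta_1)\times\dots\times\Z(\Delta_k)$ \cite[Theorem 6.1]{Zel}, the word $\bi$ occurs in its Jacquet module. So if $\Z(\oo)$ corresponds to $\sigma_{\oo'}$, then $\IC(\oo')$ occurs in $\cL_\bi$. The variety defining $\cL_\bi$ is irreducible. Its general point is an iterated extension of the indecomposable quiver representations attached to the $\Delta_l$, and this extension splits by the choice of order. Hence $\oo'\subseteq\overline\oo$. A permutation $\oo\mapsto\oo'$ of the finite set of orbits with this property is the identity.

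\section{Generalized Jantzen filtration}\label{S:lattices}
For any complex $\mathcal K$ on $\bE^0$ put $\sigma(\mathcal K)=\Hom(\cS,\pH^0\mathcal K)$. On $\cQ^0$ this is the simple module corresponding to $\pi_1\otimes\pi_2$. The torus $T$ acts trivially on $\bE^0$. Let $\Gamma_T$ be the direct image along $\bE^0\times BT\to\bE^0$, which is left exact for the perverse $t$-structure. Write $H^\bullet(BT)=\CC[s]$ with $\deg s=2$, and define a graded $A^0[s]$-module by
\[\sigma_s=\sigma\circ\Gamma_T.\]

\begin{lemma}\label{L:deform}
The module $\sigma_s$ is free of rank one over $\CC[s]$, with $\sigma_s/s\sigma_s=\sigma$ and $\sigma_s^\vee\cong\sigma_s[s^{-1}]/s\sigma_s$. After a rescaling of $s$, its completion corresponds to $\tau$.
\end{lemma}
\begin{proof}
As a $T$-equivariant sheaf, $\cP^0$ is pulled back from $\bE^0$. By the K\"unneth formula, $\End^\bullet_T(\cP^0)$ is obtained from the non-equivariant Ext-algebra by adjoining $s$, and $\sigma_s=\sigma\otimes\CC[s]$ as a module over it. The first assertions follow, because $\DD$ is $\CC[s]$-linear and $\sigma^\vee\cong\sigma$.

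The ring $H^\bullet(B\bG^0)$ acts on $\sigma_s$ through $H^\bullet(BT)$. The Chern roots of $V^1$ restrict to one non-zero multiple of $s$, and those of $V^2$ restrict to $0$. By (a)--(c), after rescaling $s$ the centre of the Hecke algebra of $M$ therefore acts on the completion of $\sigma_s$ as it does on $\tau$. Twist the first factor by $\nu^{-s}$. We get a Hecke module $N$, free over $\CC[[s]]$, with constant central character. So $N$ is a module over a finite-dimensional quotient of the Hecke algebra. Since $N/sN$ is simple, $N[s^{-1}]$ is simple over $\CC((s))$, and the nilpotent radical of this quotient kills $N$. Thus $N\cong(N/sN)\otimes\CC[[s]]$, as required.
\end{proof}

We now define the graded $A[s]$-modules
\[\sL^!=\sigma_s\circ\Res^!,\qquad\sL^*=\sigma_s\circ\Res^*.\]
They are free of finite rank over $\CC[s]$. Since $\DD$ exchanges the two restrictions, the degrees of a homogeneous basis of $\sL^*$ are the negatives of those of $\sL^!$, and Lemma~\ref{L:deform} gives
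\begin{equation}\label{E:dual}
(\sL^!)^\vee\cong\sL^*[s^{-1}]/s\sL^*.
\end{equation}

\begin{proposition}\label{P:degree}
The completions of $\sL^!$ and $\sL^*$ correspond to $\Ind_P\tau$ and $\Ind_{\bar P}\tau$. Every non-zero $A[s]$-linear map $\psi\colon\sL^!\to\sL^*[s^{-1}]$ of degree zero corresponds to $\gamma J$ with $\gamma\in\CC^\times$.
\end{proposition}
\begin{proof}
Adjoint functors are unique, together with their units and counits. So \eqref{E:adj}, \eqref{E:Jac} and Lemma~\ref{L:deform} give the first assertion, and they identify $\eta$ and $\epsilon$ with maps of degree zero. The scalar $\gamma$ of Lemma~\ref{L:unique} is then an element of degree zero in $\CC[s,s^{-1}]$. It is non-zero because $\psi=\gamma J$.
\end{proof}

\section{Generalized Rogawski conjecture}\label{S:main}
\subsection{A projective map}\label{S:map}
Fix $K\ge0$. Let $T$ act with weight one on $\bW=\CC^{K+1}$, and put $\tV=\bV_+\oplus\bW$. Consider
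\[\bX=\bigl(\bE^0\times(\tV\setminus0)\times\bV_-\bigr)/T\ \xrightarrow{\ \mu\ }\ \bY=\bE^0\times(\tV\otimes\bV_-),\qquad[z,v,v_-]\mapsto(z,v\otimes v_-).\]
Let $\iota\colon\bE^0\to\bY$ be the zero section. The variety $\bX$ is smooth, and the line $\CC v$ together with $\mu$ embeds it as a closed subvariety of $\PP(\tV)\times\bY$. Hence $\mu$ is projective and $\mathscr O(1)$ is relatively ample. We choose the sign of $s$ so that it restricts to $c_1(\mathscr O(1))$. A non-zero tensor $v\otimes v_-$ determines $\CC v$, so $\mu$ is injective over $\bY\setminus\bE^0$. The preimage of $\bE^0$ is $\bE^0\times\PP(\tV)$.

For $\cF\in\cQ$, the complex $\cF\boxtimes\CC_\bW[K]$ descends to a complex $\overline\cF$ on $\bX$. As $\dim\bX=\dim\bE+K$, the functor $\cF\mapsto\overline\cF$ commutes with $\DD$ and takes intersection complexes to intersection complexes. Define a graded $A[s]$-module by
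\[\sH(\cF)=\Hom\bigl(\iota_*\cS,\pH^0\mu_*\overline\cF\bigr).\]

\begin{proposition}\label{P:HL}
Put $k=K-c$. The following hold.
\begin{enumerate}
\item The map $s^j\colon\sH_{-j}\to\sH_j$ is bijective for all $j\ge0$.
\item There is an isomorphism $\sH\cong\sH^\vee$ of graded $A[s]$-modules.
\item There is an $A[s]$-linear map $\alpha\colon\sL^!\to\sH$ of degree $-k$ such that $\alpha\colon\sL^!_{k+j}\to\sH_j$ is bijective for all $j\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the decomposition theorem, $\mu_*\overline\cP$ is a sum of shifted simple perverse sheaves. By relative hard Lefschetz, $s^j\colon\pH^{-j}\mu_*\overline\cP\to\pH^j\mu_*\overline\cP$ is an isomorphism \cite[6.2.5, 6.2.10]{BBD}. This gives (1). Since $\mu$ is proper and $\cS$ is self-dual, $\sH(\DD\cF)=\Hom(\pH^0\mu_*\overline\cF,\iota_*\cS)$. By semi-simplicity, composition pairs this space perfectly with $\sH(\cF)$, which gives (2).

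For (3), consider the $T$-equivariant complex $i_+^!\cF\boxtimes\CC_\bW[K]$ on $\bE^+\times\bW=\bE^0\times\tV$. Its direct image on $\bE^0$ is $\Res^!\cF[k]$. Its $!$-restriction to the zero section is $i_0^!\cF[-K-2]$, where $i_0\colon\bE^0\to\bE$ is the inclusion. On the complement of the zero section it descends to the $!$-restriction of $\overline\cF$ to $\bE^0\times\PP(\tV)=\mu^{-1}(\bE^0)$. Push its localization triangle forward to $\bE^0$ and apply $\Gamma_T$. By base change for $\mu$ we obtain a triangle
\[\Gamma_T\,i_0^!\cF[-K-2]\longrightarrow\Gamma_T\Res^!\cF[k]\longrightarrow\iota^!\mu_*\overline\cF\xrightarrow{\ +1\ }.\]
The second arrow is natural in $\cF$ and commutes with $s$. Together with the counit $\iota_*\iota^!\to\mathrm{id}$ it defines
\[\alpha\colon\sL^!(\cF[k])\longrightarrow\sigma(\iota^!\mu_*\overline\cF)\longrightarrow\sH(\cF).\]
Take $\cF=\cP[j]$ with $j\le0$. The first term of the triangle lies in perverse degrees $\ge2$, so the first of these two maps is bijective.

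For the second, write $\mu_*\overline\cP=\cA\oplus\iota_*\mathcal B$, where no simple summand of $\cA$ is supported on $\bE^0$. As $\mu$ is finite over $\bY\setminus\bE^0$, the summands of $\cA$ are unshifted. They are intermediate extensions from $\bY\setminus\bE^0$, so $\iota^!\cA$ lies in perverse degrees $\ge1$. Thus $\cA$ contributes to neither side, and the second map is the identity of $\sigma(\mathcal B[j])$.
\end{proof}

\subsection{Elementary divisors}
\begin{theorem}\label{T:smith}
There are an $A[s]$-linear map $\psi\colon\sL^!\to\sL^*[s^{-1}]$ of degree zero and homogeneous $\CC[s]$-bases $(e_l)$ of $\sL^!$ and $(e_l')$ of $\sL^*$ such that
\[\psi(e_l)=s^{\deg e_l}e_l'.\]
\end{theorem}
\begin{proof}
Choose $m_0$ such that, in degrees $\le m_0$, the module $\sL^!$ has both a $\CC[s]$-basis and the generators and relations of a finite presentation over $A[s]$. Then $s\sL^*$ vanishes in degrees $\le-m_0$. Take $K$ so large that $k\ge m_0$. Proposition~\ref{P:HL} and \eqref{E:dual} give a map of degree $-2k$
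\[\phi\colon\sL^!\xrightarrow{\ \alpha\ }\sH\cong\sH^\vee\xrightarrow{\ \alpha^\vee\ }\sL^*[s^{-1}]/s\sL^*.\]
It sends degrees $\le m_0$ to degrees $\le-m_0$, where the target agrees with $\sL^*[s^{-1}]$. Hence the images of the generators lift uniquely to $\sL^*[s^{-1}]$, and the lifts satisfy the relations. Let $\tilde\phi$ be the resulting lift of $\phi$, and put $\psi=s^k\tilde\phi$. This map has degree zero.

For $m\le k$, the reduction of $s^{-m}\psi$ on $\sL^!_m$ is $s^{k-m}\phi$, that is, the composite
\[\sL^!_m\xrightarrow{\ \alpha\ }\sH_{m-k}\xrightarrow{\ s^{k-m}\ }\sH_{k-m}\xrightarrow{\ \alpha^\vee\ }\bigl(\sL^*[s^{-1}]/s\sL^*\bigr)_{-m}.\]
All three maps are bijective by Proposition~\ref{P:HL}. Therefore
\begin{equation}\label{E:inj}
\psi(e)\notin s^{m+1}\sL^*\qquad\text{for }0\ne e\in\sL^!_m,\ m\le k.
\end{equation}
The graded Smith normal form provides homogeneous bases with $\psi(e_l)=s^{a_l}e'_l$ or $\psi(e_l)=0$. By \eqref{E:inj} the second case does not occur, and $a_l\le\deg e_l$. On the other hand,
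\[\sum_l(\deg e_l-2a_l)=\sum_l\deg e_l'=-\sum_l\deg e_l.\]
So $\sum_la_l=\sum_l\deg e_l$, and $a_l=\deg e_l$ for every $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:degree}, the map $\psi$ of Theorem~\ref{T:smith} is $J$ up to a non-zero constant. Hence $\Fil_i$ corresponds to the span of the $e_l$ with $i+c+\deg e_l\ge0$, which is the part of
\[\sL^!/s\sL^!=\sigma\circ\Res^!\]
of degree $\ge-i-c$. The $i$th layer is thus concentrated in the single degree $-i-c$. It is killed by $A_{>0}$, so it is semi-simple. The multiplicity of $\sigma_\oo$ in it is the dimension of
\[\sigma\bigl(\Res^!\IC(\oo)[-i-c]\bigr)=\sigma\bigl(\DD(\Hyp^+\IC(\oo)[i])\bigr),\]
which is $m_i(\oo)$.

For arbitrary cuspidal support, write $\pi_j=\pi_{j,1}\times\dots\times\pi_{j,h}$ according to the cuspidal lines. Intertwining operators between factors on different lines are regular and invertible at $0$. By multiplicativity \cite[Proposition 7.8]{Dat}, the operator $J$ is therefore induced, up to isomorphisms over $\CC[[s]]$, from the tensor product of the operators for the $h$ lines. The exponents of elementary divisors add in a tensor product, so
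\begin{equation}\label{E:lines}
\pi_1\times\pi_2[i]\cong\bigoplus_{i_1+\dots+i_h=i}(\pi_{1,1}\times\pi_{2,1}[i_1])\times\dots\times(\pi_{1,h}\times\pi_{2,h}[i_h]).
\end{equation}
This is semi-simple, since products of irreducible representations on distinct lines are irreducible \cite[\S8]{Zel}. Finally, the image of $J_{\pi_2,\pi_1}$ is the last layer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:assoc}]
By \eqref{E:lines} it suffices to treat one line. By base change, splitting $V$ into $k$ ordered blocks by successive applications of $\Hyp^+$, in any order, gives hyperbolic restriction to the $k$ blocks. Transposing proves associativity and the last claim. Exchanging $V^1$ and $V^2$ inverts the action of $T$ on $\bE$. By Braden's theorem \cite[Theorem 1]{Bra}, this replaces $\Hyp^+$ by $\DD\circ\Hyp^+\circ\DD$, and hence $i$ by $-i$.
\end{proof}

\begin{rem}
The rank-one formulas come out as special cases. For $\pi_1=\pi_2=\rho$ we have $\bE=0$ and $c=1$. The generator of $\sL^!$ has degree $-1$, so $J$ has a simple pole. For $\pi_1=\rho$ and $\pi_2=\rho\nu$ we have $\bE=\bV_-=\CC$ and $c=0$. The closed and open orbits give generators of degrees $0$ and $1$, so $J$ is regular, with a simple zero on $\Z([0,1])$.
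\end{rem}

\section{Poles and singular supports}\label{S:poles}
We deduce Theorem~\ref{T:poles} by applying the following estimate to the map $\mu$. The properties of singular supports and of the perverse vanishing cycle functor $\Phi_g$ that we use are in \cite[\S\S5.4, 8.3, 8.6, 10.3]{KS}.

\begin{lemma}\label{L:micro}
Let $\mu\colon\bX\to\bY$ be a proper map of smooth varieties. Let $\cG$ and $\cA$ be perverse sheaves such that $\cA[j]$ is a direct summand of $\mu_*\cG$. For a general point $(y,\theta)$ of any component $\bC$ of $\siso(\cA)$, the set
\[\Sigma=\{x\in\mu^{-1}(y):d\mu_x^*\theta\in\siso(\cG)\}\]
is non-empty and has dimension at least $\lvert j\rvert$.
\end{lemma}
\begin{proof}
The pairs $(y,\theta)$ with $\Sigma\ne\emptyset$ form a closed isotropic subvariety of $T^*\bY$ containing $\siso(\mu_*\cG)$. Near a general point of $\bC$ it is smooth and equal to $\bC$. Choose a holomorphic germ $g$ with $g(y)=0$ and $dg_y=\theta$ such that the graph of $dg$ is transverse to $\bC$. Then $\Phi_g(\cA)_y$ is non-zero and concentrated in degree zero. The perverse sheaf $\Phi_{g\circ\mu}\cG$ is supported where $d(g\circ\mu)\in\siso(\cG)$. Over a small neighbourhood of $y$ this locus is $\Sigma$, by transversality. Proper base change gives
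\[\Phi_g(\mu_*\cG)_y=R\Gamma(\Sigma,\Phi_{g\circ\mu}\cG).\]
The left side is non-zero in degree $-j$, and the right side lies in degrees $[-\dim\Sigma,\dim\Sigma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poles}]
Put $b=\dim\bV_-$ and $c'=\langle\db^1,\db^2\rangle=u-b$. We use two standard facts. The singular support of $\IC(\oo)$ lies in the variety of $\Pi$-module structures on $V$ and has the conormal variety of $\oo$ as a component \cite[\S13]{Lus}. Moreover, by \cite[Lemma 1]{CB},
\begin{equation}\label{E:CB}
\dim\Ext^1_\Pi(x_2,x_1)=\dim\Ext^1_\Pi(x_1,x_2)=\dim\Hom_\Pi(x_1,x_2)+\dim\Hom_\Pi(x_2,x_1)-c-c'.
\end{equation}

Suppose that $m_i(\oo)\ne0$, put $\cF=\IC(\oo)$, and take $K\ge\max(b,-i)$. By Proposition~\ref{P:HL}(3), $\iota_*\cS[i+K]$ is a summand of $\mu_*\overline\cF$. One component of $\siso(\iota_*\cS)$ is $\bC_1\times\bC_2\times\Hom(\tV,\bV_-^*)$. Let $(x_1,x_2,\theta)$ be a general point of it. Then $\theta|_\bW$ is surjective. Write $(x_1,x_2)=(z,\zeta)\in T^*\bE^0$.

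Let $\bD$ be the space of pairs $(v_+,\xi)\in\bV_+\times\bV_-^*$ for which $(z,v_+,0;\zeta,0,\xi)\in T^*\bE$ is a $\Pi$-module. Let $\bD_\cF\subseteq\bD$ be the closed subset where this point lies in $\siso(\cF)$. The points of $\bD$ are the module structures on $V$ with submodule $x_1$ and quotient $x_2$, so there is an exact sequence
\[0\to\Hom_\Pi(x_2,x_1)\to\bigoplus_l\Hom(V_l^2,V_l^1)\to\bD\to\Ext^1_\Pi(x_2,x_1)\to0.\]
With \eqref{E:CB} it gives $\dim\bD=\hom(\bC_1,\bC_2)+b-c$.

At a point $[z,v,0]$ with $v=(v_+,w)$, the covector $(\zeta,\theta)$ pulls back under $\mu$ to $(\zeta,0,\theta(v))$. The set of Lemma~\ref{L:micro} is therefore
\[\Sigma=\{[v]\in\PP(\tV):(v_+,\theta(v))\in\bD_\cF\}.\]
The linear map $v\mapsto(v_+,\theta(v))$ is surjective, with kernel of dimension $K+1-b$. So the lemma yields $i+K\le\dim\bD_\cF+K-b$, that is,
\begin{equation}\label{E:bound}
i+c\le\hom(\bC_1,\bC_2)-(\dim\bD-\dim\bD_\cF)\le\hom(\bC_1,\bC_2).
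\end{equation}
By Corollary~\ref{C:assoc}, the layer $\pi_2\times\pi_1[-i]$ is also non-zero, so $-i+c'\le\hom(\bC_2,\bC_1)$. By \eqref{E:CB} this reads $i+c\ge\hom(\bC_1,\bC_2)-\mathrm{ext}^1(\bC_1,\bC_2)$. Taking the last layer proves the bounds on the pole. If $\mathrm{ext}^1(\bC_1,\bC_2)=0$, the bounds coincide for both orders and there is only one layer. Then $J_{\pi_2,\pi_1}$ is injective, hence bijective by comparison of lengths.

Finally, suppose that $i+c=\hom(\bC_1,\bC_2)$. Then \eqref{E:bound} forces $\bD_\cF=\bD$ for general $(x_1,x_2)$. The spaces $\bD$ form a vector bundle over the open subset of $\bC_1\times\bC_2$ where $\Ext^1$ is minimal. Being closed and $\bG$-stable, $\siso(\cF)$ contains this bundle and all its translates, and hence $\bC_2*\bC_1$.
\end{proof}

\end{document}
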